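\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Wmin}{{}^{G}\widetilde{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tee}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Truncations of level $1$ via elements of minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Viehmann's theorems on truncations of level $1$ in loop groups: their classification, their closure relations, and the existence of a $[b]$-short element in the closure of the stratum of $b$. In the classification, one choice of an element of minimal length replaces the induction over Levi subgroups that goes back to B\'edard. The theorem on short elements is proved without a degeneration, by an argument that works in equal and in mixed characteristic.
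\end{abstract}
\maketitle

\section{Introduction}

Fix a finite field $\mathbb{F}_q$ of characteristic $p$ and an algebraically closed extension $k$ of it. We treat two cases together: the triple $(F,L,\epsilon)$ is either $(\mathbb{F}_q((t)),k((t)),t)$ or, in terms of Witt vectors, $(W(\mathbb{F}_q)[1/p],W(k)[1/p],p)$. Write $\OO_F$ and $\OO$ for the rings of integers of $F$ and $L$, and $\sigma$ for the $q$-Frobenius automorphism of $L$ over $F$.

Consider a connected reductive group $G$ with a maximal torus and a Borel subgroup $T\subseteq B$, all defined over $\OO_F$. Reduction modulo $\epsilon$ maps $K=G(\OO)$ onto $G(k)$. Its kernel is denoted by $K_1$, and the preimage of $B(k)$ by $I$. If $H$ is a subgroup of $G(L)$, the $H$-$\sigma$-conjugates of $b\in G(L)$ are the elements $hb\sigma(h)^{-1}$ with $h\in H$. For $H=G(L)$ they form the $\sigma$-conjugacy class $[b]$. We also put
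$$C(b)=\{gb'\sigma(g)^{-1}\mid g\in K,\ b'\in K_1bK_1\}.$$
These sets partition $G(L)$, and we identify them with the $K$-$\sigma$-conjugacy classes in $K_1\backslash G(L)/K_1$. They generalize the Ekedahl-Oort invariant of $p$-divisible groups. In \cite{Vi} Viehmann classifies them, determines their closures, and relates them to $\sigma$-conjugacy classes. The purpose of this article is to give simpler proofs of these three results, in their original generality.

\subsection{The classification and the closure relations}
Let $W$ be the absolute Weyl group of $T$ and let $\Wt=N_T(L)/T(\OO)=X_*(T)\rtimes W$, where $N_T$ is the normalizer of $T$. The group $\Wt$ carries the length function $\ell$ and the Bruhat order $\leq$ defined by $I$. We use the same letter for an element of $\Wt$ and for a representative, which is taken in $N_T(\OO)$ for elements of $W$. For a standard Levi subgroup $M$, the elements of $W$ that are shortest in their coset $W_Mw$, resp.\ $wW_M$, form the set ${}^MW$, resp.\ $W^M$.

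For dominant $\mu\in X_*(T)$ with centralizer $M_\mu$ put $\tau_\mu=w_0w_{0,\mu}\epsilon^\mu$. Here $\epsilon^\mu=\mu(\epsilon)$, and $w_0$ and $w_{0,\mu}$ are the longest elements of $W$ and $W_{M_\mu}$. Let $\Tee$ be the set of pairs $(w,\mu)\in W\times X_*(T)$ with $\mu$ dominant and $\sigma(w)\in{}^{M_\mu}W$. In Section \ref{secclass} we prove the classification.

\begin{thm}[\cite{Vi}, Theorem 1.1]\label{thmclass}
\leavevmode
\begin{enumerate}
\item The map $(w,\mu)\mapsto C(w\tau_\mu)$ is a bijection from $\Tee$ onto the set of $K$-$\sigma$-conjugacy classes in $K_1\backslash G(L)/K_1$.
\item For $(w,\mu)\in\Tee$, every element of $Iw\tau_\mu I$ has an $I$-$\sigma$-conjugate in $K_1w\tau_\mu K_1$.
\end{enumerate}
\end{thm}

If $b\in C(w\tau_\mu)$, the pair $\tr(b)=(w,\mu)$ is its \emph{truncation of level $1$}. For $L=k((t))$, the group $G(L)$ is the group of $k$-points of the loop group $LG$, and $C(w\tau_\mu)$ is the set of $k$-points of a reduced locally closed subscheme $S_{w,\mu}$. Its closure is computed in Section \ref{secclos}.

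\begin{thm}[\cite{Vi}, Theorem 1.4]\label{thmclos}
Let $L=k((t))$ and $(w,\mu),(w',\mu')\in\Tee$. The inclusion $S_{w',\mu'}\subseteq\overline{S_{w,\mu}}$ is equivalent to the condition
\begin{equation}\label{eqorder}
\tilde w\,w'\tau_{\mu'}\,\sigma(\tilde w)^{-1}\leq w\tau_\mu\quad\text{for some }\tilde w\in W.
\end{equation}
\end{thm}

\subsection{Truncations and short elements}
By Kottwitz \cite{Ko}, a class $[b]$ is determined by its dominant Newton point $\nu_b\in X_*(T)_{\mathbb{Q}}^\Gamma$ together with an element $\kappa_G(b)\in\pi_1(G)_\Gamma$, where $\Gamma$ is the absolute Galois group of $F$. One writes $[b']\preceq[b]$ if $\kappa_G(b')=\kappa_G(b)$ and $\nu_b-\nu_{b'}$ is a non-negative rational combination of positive coroots. Let $M$ be the centralizer of $\nu_b$, and let $\Omega_M$ be the group of elements of length $0$ in its extended affine Weyl group $\Wt_M$. An element $z\in\Omega_M$ is \emph{$[b]$-short} if its Newton point in $M$ is $\nu_b$ and $\kappa_G(z)=\kappa_G(b)$. Such an element lies in $[b]$. It is \emph{short} if it is $[b]$-short for some $b$. The next two statements are proved in Section \ref{secshort}.

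\begin{thm}[\cite{Vi}, Theorems 1.5 and 1.8]\label{thmshort}
Let $b\in G(L)$ have truncation $(w,\mu)$. Then there is a $[b]$-short element $z$ whose truncation $(w',\mu')$ satisfies \eqref{eqorder}. In particular, if $L=k((t))$, then $z\in\overline{S_{w,\mu}}$.
\end{thm}

\begin{kor}[\cite{Vi}, Corollary 1.6]\label{korgen}
Let $L=k((t))$. The generic $\sigma$-conjugacy class of $S_{w,\mu}$ is the greatest element for $\preceq$ of each of the sets
$$\{[z]\mid z\in\overline{S_{w,\mu}}\text{ short}\}\quad\text{and}\quad\{[y]\mid y\in\Wt,\ y\leq w\tau_\mu\}.$$
\end{kor}

\subsection{Comparison with earlier proofs}
Viehmann proves Theorem \ref{thmclass} by the method of B\'edard \cite{Be} and Lusztig \cite{Lu}. She constructs two sequences of Levi subgroups and carries five assertions, among them a description of all orbits, through a simultaneous induction. The parallel theory of Pink, Wedhorn and Ziegler \cite{PWZ} passes inductively to zip data on smaller groups, as does its abstract version \cite{La}.

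The closest earlier approach is He's method of partial conjugation, see \cite{He2}, Section 2, and also \cite{FH} and \cite{GH}, Section 3. There the existence of representatives rests on a combinatorial theorem (\cite{He1}, Proposition 3.4), which in turn uses B\'edard's sequences. That different representatives give different classes needs a further argument. In \cite{He2} it is deduced from Lusztig's decomposition of the wonderful compactification.

From He's work we take the parametrization by shortest representatives of $W\backslash\Wt$, the use of cyclic shifts (which go back to \cite{DL} and \cite{GP}), and the Levi subgroup to which Lang's theorem is applied. The description of its Weyl group behind Lemma \ref{lemlang}(2) corresponds to \cite{He3}, Lemma 2.1, where it is derived from B\'edard's sequences. The iteration at the end of the proof of that lemma is modelled on the proof of \cite{Vi}, Theorem 1.1(2).

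Our simplification is that no sequence of Levi subgroups and no theory of partial conjugacy classes is needed. Existence and uniqueness both follow in a few lines from one consequence of the subword property, Lemma \ref{lemkey}, and the Levi subgroup is defined in one step as a centralizer. For the closure relations, a second minimal choice replaces Lemmas 4.3, 4.5 and 4.6 of \cite{Vi}. The underlying criterion, Proposition \ref{propclos}, is the analog of a result in \cite{He1}; see \cite{PWZ}, Section 6 for a related treatment.

For Theorem \ref{thmshort} we begin, like Viehmann, with the Iwasawa decomposition. We then replace her degeneration in the loop group by multiplication with a large translation. For Borel subgroups this device is used in \cite{HKP}, Section 1, and related arguments occur in \cite{GHKR}. As it involves no scheme structure, the case of mixed characteristic no longer depends on fundamental alcoves or on the comparison theorem \cite{Vi}, Theorem 1.7. We do not discuss that theorem or the applications to Shimura varieties.

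\section{Affine Weyl groups and Iwahori double cosets}\label{secprel}

We list the standard facts to be used and prove two small lemmas. References are \cite{Hu} for Coxeter groups, and \cite{Ti} and \cite{AB}, Chapters 5 and 6 for double cosets.

\subsection{}\label{secroots}
The group $G$ splits over $\OO$. Let $\Phi\supset\Phi^+$ be its roots and positive roots. We let $\Wt$ act on $V=X_*(T)_{\mathbb{R}}$, with $\epsilon^\lambda$ translating by $-\lambda$. The Frobenius acts linearly on $V$. An \emph{affine root} is a function $a=\alpha+n$ on $V$ with $\alpha\in\Phi$ and $n\in\mathbb{Z}$. We call $n=a(0)$ its \emph{level}, so that $\Phi$ is the set of affine roots of level $0$. Let $U_a$ be the group of points of the root subgroup of $\alpha$ with coordinate in $\epsilon^n\OO$. Then $yU_ay^{-1}=U_{ya}$ for $y\in\Wt$, and $\sigma(U_a)=U_{\sigma a}$.

We write $a>0$ if $U_a\subseteq I$, and $a<0$ otherwise. Thus $a>0$ means that $a\in\Phi^+$ or that $a$ has positive level, and in the second case $U_a\subseteq K_1$. The Frobenius preserves positivity, length and the Bruhat order.

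\subsection{}
The length of $y\in\Wt$ is the number of $a>0$ with $y^{-1}a<0$. Writing $s_a$ for the reflection associated with $a$, we have
\begin{equation}\label{eqrefl}
a>0,\quad y^{-1}a<0\quad\Longrightarrow\quad s_ay<y.
\end{equation}
A concatenation of reduced words for $y$ and $z$ contains a reduced word for $yz$ as a subword. Hence the subword property gives
\begin{equation}\label{eqsub}
x\leq yz\quad\Longrightarrow\quad x=y'z'\text{ for some }y'\leq y,\ z'\leq z.
\end{equation}

\subsection{}\label{seccosets}
We have $G(L)=\coprod_{y\in\Wt}IyI$ and $K=\coprod_{u\in W}IuI$. Products of double cosets satisfy
\begin{equation}\label{eqprod}
IyIzI\subseteq\bigcup_{z'\leq z}Iyz'I.
\end{equation}
If $\ell(yz)=\ell(y)+\ell(z)$, then $IyIzI=IyzI$. In this case the factorization $g=g_1g_2$ of an element of $IyzI$ with $g_1\in IyI$ and $g_2\in IzI$ is unique up to replacing $(g_1,g_2)$ by $(g_1i,i^{-1}g_2)$ with $i\in I$. For $L=k((t))$ the closure of $IyI$ is $\bigcup_{y'\leq y}Iy'I$.

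\subsection{}
Let $\Wmin$ be the set of $x\in\Wt$ that are shortest in $Wx$, or equivalently that satisfy $x^{-1}\alpha>0$ for all $\alpha\in\Phi^+$. Every element of $\Wt$ is uniquely a product $ux$ with $u\in W$ and $x\in\Wmin$, and then $\ell(ux)=\ell(u)+\ell(x)$. In particular, $v\leq u$ implies $vx\leq ux$.

\begin{lemma}\label{lemkey}
Let $x,x'\in\Wmin$ and $u,v\in W$ with $xv=ux'$ and $\ell(xv)=\ell(x)+\ell(v)$. If $\ell(x')\leq\ell(x)$, then $x'=x$.
\end{lemma}
\begin{proof}
We have $x\leq xv=ux'$. By \eqref{eqsub} there is a $y\leq x'$ with $x\in Wy$. Then $\ell(x)\leq\ell(y)\leq\ell(x')\leq\ell(x)$, so that $x=y=x'$.
\end{proof}

The second lemma only translates between two index sets.

\begin{lemma}\label{lemindex}
The map $(w,\mu)\mapsto\tau_\mu\sigma(w)$ is a bijection $\Tee\to\Wmin$. Both $w\tau_\mu$ and $\tau_\mu\sigma(w)$ have length $\ell(w)+\ell(\tau_\mu)$.
\end{lemma}
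\begin{proof}
Let $\alpha\in\Phi^+$. Then $w_{0,\mu}w_0\alpha$ is a positive root of $M_\mu$ or a negative root outside $M_\mu$. Accordingly, $\tau_\mu^{-1}\alpha$ is a positive root of $M_\mu$ or has positive level. In both cases $v^{-1}\tau_\mu^{-1}\alpha>0$ for all $v\in{}^{M_\mu}W$, and so $\tau_\mu v\in\Wmin$. As $\mu$ and $v$ vary, $v^{-1}\mu$ runs exactly once through $X_*(T)$. Hence $W\tau_\mu v=W\epsilon^{v^{-1}\mu}$ runs exactly once through $W\backslash\Wt$, which proves the first claim.

We also have $\tau_\mu\alpha>0$, because this is a positive root if $\alpha$ is a root of $M_\mu$ and has positive level otherwise. Thus $\tau_\mu$ is shortest both in $W\tau_\mu$ and in $\tau_\mu W$, which gives the second claim.
\end{proof}

\subsection{}\label{seclang}
We need two more classical theorems. First, the pointwise stabilizer in $W$ of a subset of $V$ is generated by the reflections it contains (\cite{Hu}, Theorem 1.12). Second, let $H$ be a connected linear algebraic group over $k$ and $f$ a bijective endomorphism of $H$ with vanishing differential. Then Lang's theorem says that $h\mapsto h^{-1}f(h)$ is surjective (\cite{St}, Theorem 10.1).

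\section{The classification of truncations}\label{secclass}

Here $L$ may have either characteristic. For $x\in\Wmin$ with any fixed representative, define
$$\phi_x(g)=x\sigma(g)x^{-1}$$
for $g$ in $G(L)$ or in $\Wt$. The same symbol denotes the action of $x\sigma$ on $V$ and on affine roots. For $g,h\in G(L)$ we have
\begin{equation}\label{eqconj}
h\,(gx)\,\sigma(h)^{-1}=hg\phi_x(h)^{-1}\,x.
\end{equation}

\begin{lemma}\label{lemlang}
Let $x\in\Wmin$.
\begin{enumerate}
\item Every element of $IxI$ has an $I$-$\sigma$-conjugate in $K_1x$.
\item Let $u\in W$ with $\phi_x^n(u)\in W$ for all $n\geq0$. Then every element of $IuxI$ has a $K$-$\sigma$-conjugate in $K_1x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\phi=\phi_x$, and let $V_x$ be the smallest affine subspace of $V$ with $0\in V_x=\phi(V_x)$. An affine subspace that is mapped into itself by $\phi$ or by $\phi^{-1}$ is mapped onto itself. Therefore $V_x$ is spanned by the points $\phi^n(0)$ with $n\geq0$, and also by those with $n\leq0$. Let $M\supseteq T$ be the Levi subgroup whose roots are those vanishing on $V_x$. These are all the affine roots vanishing on $V_x$, so $\phi$ permutes them. It also permutes the positive ones, because $\phi^{-1}\alpha>0$ for all $\alpha\in\Phi^+$. An element $u$ as in (2) fixes $\phi^{-n}(0)$ for all $n\geq0$, and hence lies in $W_M$ by Section \ref{seclang}.

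For $\alpha\in\Phi^+$ outside $M$, let $d(\alpha)\geq1$ be the least $n\geq 0$ such that $\alpha(\phi^n(0))$, the level of $\phi^{-n}\alpha$, is non-zero. From $\phi^{-1}\alpha>0$ we obtain:
\begin{equation}\label{eqd}
\begin{aligned}
&\text{if $d(\alpha)=1$, then $\phi^{-1}\alpha$ has positive level;}\\
&\text{if $d(\alpha)>1$, then $\phi^{-1}\alpha\in\Phi^+$ and $d(\phi^{-1}\alpha)=d(\alpha)-1$.}
\end{aligned}
\end{equation}
So for every $\alpha\in\Phi^+$ the sequence $(\alpha(\phi^n(0)))_{n\geq0}$ is zero or its first non-zero term is positive. The sequence is additive in $\alpha$. Thus it is zero if and only if it is zero for all simple roots occurring in $\alpha$, which means that $M$ is standard. Let $N$ be the unipotent radical of $MB$.

Put $H=M\cap B$ and $u=1$ in case (1), and $H=M$ in case (2). The group $J=K_1N(\OO)H(\OO)\subseteq K$ contains $I$ and $u$, and equals $I$ in case (1). Every element of $IuxI$ has an $I$-$\sigma$-conjugate in $Iux\subseteq Jx$. It is therefore enough to show that for $g\in J$ the element $gx$ has a $J$-$\sigma$-conjugate in $K_1x$.

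Write $x=\epsilon^\lambda y$ with $y\in N_T(\OO)$. As $-\lambda=\phi(0)\in V_x$, the element $\epsilon^\lambda$ centralizes $M$. Since $\phi$ permutes the roots of $H$, it acts on $H(\OO)$ by $h\mapsto y\sigma(h)y^{-1}$. Lang's theorem applies to the reduction of this map, and yields an $h\in H(\OO)$ with $g\in K_1N(\OO)h^{-1}\phi(h)$. The subgroup $K_1N(\OO)$ is normal in $J$. By \eqref{eqconj}, $\sigma$-conjugation by $h$ thus moves $gx$ into $K_1N(\OO)x$.

Finally let $N_j\subseteq N(\OO)$ be generated by the groups $U_\alpha$ with $d(\alpha)\leq j$. Then $N_0=1$, and $N_j=N(\OO)$ for large $j$. If $j\geq1$ and $n\in N_j$, then $h=\phi^{-1}(n)$ lies in $K_1N_{j-1}\subseteq I$ by \eqref{eqd}. By \eqref{eqconj},
$$h\,(K_1nx)\,\sigma(h)^{-1}=K_1hx\subseteq K_1N_{j-1}x.$$
After finitely many such steps we arrive in $K_1x$.
\end{proof}

By (1), for $x\in\Wmin$ the set $C(x)$ consists of the $K$-$\sigma$-conjugates of the elements of $IxI$. In particular it does not depend on the representative of $x$.

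\begin{lemma}\label{lemmeet}
Let $x\in\Wmin$ and $y\in\Wt$. If $C(x)$ meets $IyI$, then $ux=y\sigma(v)$ for some $u,v\in W$ with $v\leq u$.
\end{lemma}
\begin{proof}
There are $b\in IxI$, $b'\in IyI$ and $g\in K$ with $gb=b'\sigma(g)$. Let $u\in W$ be such that $g\in IuI$. The left hand side lies in $IuxI$ and the right hand side in $IyI\sigma(u)I$. Now apply \eqref{eqprod}.
\end{proof}

\begin{prop}\label{propclass}
Every $b\in G(L)$ lies in $C(x)$ for exactly one $x\in\Wmin$.
\end{prop}
\begin{proof}
Consider the pairs $(u,x)\in W\times\Wmin$ such that $IuxI$ contains a $K$-$\sigma$-conjugate of $b$. Choose one for which $(\ell(ux),\ell(u))$ is lexicographically minimal.

We have $IuxI=IuI\cdot IxI$, and the first factor lies in $K$. Moving it to the right by $\sigma$-conjugation, we find a $K$-$\sigma$-conjugate of $b$ in $IxI\sigma(u)I$. By \eqref{eqprod} it lies in $Ix\sigma(v)I$ for some $v\leq u$. Now
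$$\ell(x\sigma(v))\leq\ell(x)+\ell(v)\leq\ell(x)+\ell(u)=\ell(ux),$$
and by minimality these are equalities. So $v=u$, and lengths add in the product $x\sigma(u)$. Write $x\sigma(u)=u'x'$ with $u'\in W$ and $x'\in\Wmin$. Then $(u',x')$ is one of our pairs and $\ell(u'x')=\ell(ux)$. Minimality gives $\ell(u')\geq\ell(u)$, that is, $\ell(x')\leq\ell(x)$. By Lemma \ref{lemkey} we have $x'=x$. Hence $\phi_x(u)=u'\in W$, and $(\phi_x(u),x)$ is again a minimal pair. It follows that $\phi_x^n(u)\in W$ for all $n\geq0$, and Lemma \ref{lemlang}(2) shows that $b\in C(x)$.

For uniqueness let $x,x'\in\Wmin$ with $C(x)=C(x')$ and, say, $\ell(x)\leq\ell(x')$. As $C(x')$ meets $IxI$, Lemma \ref{lemmeet} gives $v\leq u$ in $W$ with $ux'=x\sigma(v)$. Then
$$\ell(u)+\ell(x')=\ell(x\sigma(v))\leq\ell(x)+\ell(v)\leq\ell(x')+\ell(u).$$
So lengths add in $x\sigma(v)$ and $\ell(x')=\ell(x)$. By Lemma \ref{lemkey} again, $x'=x$.
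\end{proof}

\begin{proof}[Proof of Theorem \ref{thmclass}]
For $(w,\mu)\in\Tee$ the element $x=\tau_\mu\sigma(w)=w^{-1}(w\tau_\mu)\sigma(w)$ satisfies $C(x)=C(w\tau_\mu)$. Thus (1) follows from Proposition \ref{propclass} and Lemma \ref{lemindex}.

For (2) we use that lengths add in $w\tau_\mu$ and in $\tau_\mu\sigma(w)$. Write $g\in Iw\tau_\mu I$ as $g_1g_2$ with $g_1\in IwI$ and $g_2\in I\tau_\mu I$. Then $g_2\sigma(g_1)\in IxI$. By Lemma \ref{lemlang}(1) there are $i\in I$ and $c\in K_1$ with
$$(ig_2)\cdot\sigma(g_1i^{-1})=(c\tau_\mu)\cdot\sigma(w).$$
The uniqueness of factorizations in Section \ref{seccosets} provides a $j\in I$ with $ig_2=c\tau_\mu\sigma(j)$ and $g_1i^{-1}=j^{-1}w$. Therefore $jg\sigma(j)^{-1}=wc\tau_\mu\in K_1w\tau_\mu$.
\end{proof}

\section{Closures of strata}\label{secclos}

The combinatorial part of Theorem \ref{thmclos} holds for both choices of $L$.

\begin{prop}\label{propclos}
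Let $(w,\mu),(w',\mu')\in\Tee$. Then $C(w'\tau_{\mu'})$ meets $\bigcup_{y\leq w\tau_\mu}IyI$ if and only if \eqref{eqorder} holds.
\end{prop}
\begin{proof}
The condition is sufficient because $\tilde ww'\tau_{\mu'}\sigma(\tilde w)^{-1}\in C(w'\tau_{\mu'})$. Conversely, suppose that the two sets meet, and put $x=\tau_{\mu'}\sigma(w')\in\Wmin$. By Lemma \ref{lemmeet} there is a triple $(u,v,y)\in W\times W\times\Wt$ with
$$ux=y\sigma(v),\qquad v\leq u,\qquad y\leq w\tau_\mu.$$
Choose one with $\ell(u)$ minimal. As $vx\leq ux=y\sigma(v)$, we get from \eqref{eqsub} that $vx=y'\sigma(v')$ with $y'\leq y$ and $v'\leq v$. So $(v,v',y')$ is another such triple, and minimality forces $v=u$. Hence $ux\sigma(u)^{-1}=y\leq w\tau_\mu$, which is \eqref{eqorder} with $\tilde w=u(w')^{-1}$.
\end{proof}

Now let $L=k((t))$. The quotient $X=\overline{K\epsilon^\mu K}/K_1$ is of finite type over $k$, and closures of right $K_1$-invariant subsets of $K\epsilon^\mu K$ can be computed in $X$. The group $K$ acts on $X$ by $\sigma$-conjugation, through the connected algebraic group $G(\OO/\epsilon^n)$ for large $n$. The set $C(w\tau_\mu)/K_1$ is a single orbit. This shows that $S_{w,\mu}$ is locally closed and irreducible.

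\begin{proof}[Proof of Theorem \ref{thmclos}]
Let $Z=\overline{Iw\tau_\mu I}=\bigcup_{y\leq w\tau_\mu}IyI$, and let $Y$ be the set of $K$-$\sigma$-conjugates of elements of $Z$. By Theorem \ref{thmclass}(2) we have $S_{w,\mu}\subseteq Y\subseteq\overline{S_{w,\mu}}$. The set $Y/K_1$ is the projection to $X$ of the closed subset
$$\{(gI,bK_1)\mid g^{-1}b\sigma(g)\in Z\}\subseteq K/I\times X.$$
Since $K/I$ is proper, $Y$ is closed, and so $Y=\overline{S_{w,\mu}}$. As $Y$ is stable under $K$-$\sigma$-conjugation and under multiplication by $K_1$ on either side, it contains $C(w'\tau_{\mu'})$ exactly when this set meets $Z$. Proposition \ref{propclos} completes the proof.
\end{proof}

\section{Short elements}\label{secshort}

We again allow both choices of $L$. Let $b\in G(L)$, let $M$ be the centralizer of $\nu_b$, and let $P=MN$ be the corresponding standard parabolic subgroup. The groups $P$, $M$ and $N$ are stable under $\sigma$. We use the following basic properties of Kottwitz's invariants (\cite{Ko}, in particular Propositions 5.6 and 6.2, and \cite{RR}, Section 1; for function fields see also \cite{Ko2}). An element of $M(L)$ is called basic if its Newton point in $M$ is central.
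\begin{enumerate}
\item[(a)] The class $[b]$ contains a basic element $b_0\in M(L)$ whose Newton point in $M$ is $\nu_b$.
\item[(b)] The map $\kappa_M:M(L)\to\pi_1(M)_\Gamma$ sends $M(\OO)\epsilon^\lambda M(\OO)$ to the class of $\lambda$. It is a homomorphism, is invariant under $\sigma$-conjugation, and determines $\kappa_G$ on $M(L)$. In particular it is trivial on the affine reflections of $M$.
\item[(c)] The Newton point of a basic element is determined by its image under $\kappa_M$.
\end{enumerate}
Every $z\in\Omega_M$ is basic. Indeed, for suitable $r>0$ the product $z\sigma(z)\dotsm\sigma^{r-1}(z)$ is a translation in $\Omega_M$, and such a translation is central in $M$. So any $z\in\Omega_M$ with $\kappa_M(z)=\kappa_M(b_0)$ is $[b]$-short.

For $L=k((t))$ the following statement is \cite{Vi}, Proposition 5.5.

\begin{prop}\label{propshort}
If $b\in IyI$ with $y\in\Wt$, then $vz\sigma(v)^{-1}\leq y$ for some $[b]$-short element $z$ and some $v\in W^M$.
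\end{prop}
\begin{proof}
Write $b=gb_0\sigma(g)^{-1}$. The Iwasawa decomposition and the Bruhat decomposition of $G(k)$ give $G(L)=KP(L)=\bigcup_{v\in W^M}IvP(L)$. After replacing $b$ by an $I$-$\sigma$-conjugate we may thus assume that $g\in vP(L)$ with $v\in W^M$. Then
$$b=v\,nm\,\sigma(v)^{-1}\quad\text{with } n\in N(L),\ m\in M(L),\ \kappa_M(m)=\kappa_M(b_0).$$
Let $I_M=I\cap M(L)$, and let $z\in\Wt_M$ be such that $m\in I_MzI_M$. Then $\kappa_M(z)=\kappa_M(b_0)$. Both $v$ and $\sigma(v)$ lie in $W^M$. So they preserve the signs of the affine roots of $M$, and they conjugate $I_M$ into $I$.

Let $\lambda\in X_*(T)$ be a positive multiple of $\nu_b$ so large that $\epsilon^\lambda n\epsilon^{-\lambda}\in K_1$, and put $c=v\epsilon^\lambda v^{-1}$. As $\epsilon^\lambda$ centralizes $M$,
$$cb=v\,(\epsilon^\lambda n\epsilon^{-\lambda})\,\epsilon^\lambda m\,\sigma(v)^{-1}\in vK_1I_M\,\epsilon^\lambda z\,I_M\sigma(v)^{-1}\subseteq I\,c\,vz\sigma(v)^{-1}\,I.$$
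On the other hand $cb\in IcIyI$. By \eqref{eqprod} we conclude that $vz\sigma(v)^{-1}\leq y$.

If $z\notin\Omega_M$, choose an affine root $a>0$ of $M$ with $z^{-1}a<0$. Then $va>0$, and the inverse of $vz\sigma(v)^{-1}$ maps $va$ to $\sigma(v)z^{-1}a<0$. By \eqref{eqrefl},
$$v(s_az)\sigma(v)^{-1}=s_{va}\,vz\sigma(v)^{-1}<vz\sigma(v)^{-1}.$$
We replace $z$ by $s_az$, which does not change $\kappa_M(z)$. After finitely many replacements $z$ lies in $\Omega_M$ and is therefore $[b]$-short.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmshort}]
After $K$-$\sigma$-conjugation we have $b\in K_1w\tau_\mu K_1\subseteq Iw\tau_\mu I$. Proposition \ref{propshort} gives a $[b]$-short element $z$ and a $v\in W$ with $vz\sigma(v)^{-1}\leq w\tau_\mu$. So for any representative of $z$, the set $C(z)$ meets $\bigcup_{y\leq w\tau_\mu}IyI$. By Proposition \ref{propclos} the truncation of $z$ satisfies \eqref{eqorder}. The last assertion follows from Theorem \ref{thmclos}.
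\end{proof}

\begin{proof}[Proof of Corollary \ref{korgen}]
Let $[b]$ be the generic class of the irreducible scheme $S_{w,\mu}$. By the specialization theorem (\cite{RR}, Theorem 3.6 and \cite{HV}, Theorem 7.3), every class meeting $\overline{S_{w,\mu}}$ is $\preceq[b]$. This applies to all members of the two sets, since $\overline{Iw\tau_\mu I}\subseteq\overline{S_{w,\mu}}$. The class $[b]$ belongs to the first set by Theorem \ref{thmshort}. As it meets $Iw\tau_\mu I$, it belongs to the second set by Proposition \ref{propshort}.
\end{proof}

\end{document}
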